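\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\prf{\noindent{\bf Proof~: }}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\Sph{{\mathbb S}}
\def\cF{\mathcal{F}}
\def\cN{\mathcal{N}}
\def\ov{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Shy couplings need not be rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
A coupling of two reflected Brownian motions in a bounded domain is shy if,
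with positive probability, the two particles keep a positive distance for all
time. Burdzy has asked whether a domain carrying a shy coupling must carry one
in which a particle is a deterministic function of the other. We show that the
answer is no in every dimension $d\ge2$. In the plane, a rectangle with two
round holes is a counterexample, and another counterexample has no symmetry at
all. For $d\ge5$ we give counterexamples with real analytic boundary which are
$(d-5)$-connected and have the fixed point property. The couplings are glued
from local models, by the method that Hajri and Raimond used for stochastic
flows on metric graphs.

\section{Introduction}
Couplings are usually designed to make two copies of a Markov process meet.
Benjamini, Burdzy and Chen \cite{BBC} asked when the two copies can be kept
apart. They called a coupling \emph{shy} if, with positive probability, the
distance between the copies is bounded away from zero for all time. For
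reflected Brownian motion in a bounded Euclidean domain, the basic example is
a circular annulus centred at the origin, where one may take $Y_t=-X_t$.

Most known results concern non-existence. Co-adapted shy couplings were
excluded in smooth strictly convex planar domains in \cite{BBC}, in further
convex domains by Kendall \cite{K}, and in suitably regular CAT(0) and
star-shaped domains by Bramson, Burdzy and Kendall \cite{BBK1,BBK2}. This
covers the regular simply connected planar domains, and it is conjectured in
\cite{BBK1} that no bounded contractible domain carries such a coupling. For
manifolds without boundary, where shy couplings are much easier to find, see
\cite{PP}.

The coupling in the annulus is \emph{rigid}: one particle is a deterministic
function of the other. The following question grew out of \cite{BBC}. It
appears in Burdzy's list of open problems \cite{Bu} under the title ``Are shy
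couplings necessarily rigid?''.
\begin{quote}\em
If a bounded domain of $\RR^d$, $d\ge2$, carries a shy coupling of reflected
Brownian motions, does it carry a rigid shy coupling?
\end{quote}
The closest earlier result that we know is an example in \cite{BBC} of a
metric graph which carries a shy coupling, although each of its isometries has
a fixed point. Thickening that graph does not answer the question. Brownian
motion in the thickened graph only approximates Brownian motion on the graph,
and shyness, which involves all times, need not survive an approximation.

We answer the question in the negative, by two different constructions. The
first works in the plane and uses corners of the boundary. The second shows
that neither corners nor a simple topological obstruction explain the
phenomenon. It gives domains with analytic boundary and with the rational
homology of a point, so that \emph{every} continuous self-map has a fixed
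point.

The method comes from Hajri and Raimond \cite{HR}. They describe a flow on a
metric graph, near each vertex, by a model on a star graph, and they
concatenate these models along the driving noise
\cite[Theorems 2.4 and 3.2]{HR}. They also observe that the random choices made
in two models cannot interact when they are never made at the same time
\cite[Proposition 2.5]{HR}. We apply both ideas to a pair of particles. In each
local model the two particles are explicit images of one reflected Brownian
motion. The models change along the way, so the glued coupling need not be
rigid.

\medskip
The paper is arranged in the following way.

Section 2 contains the definitions, the description of the domains and the
statements.

In Section 3, we glue local models into a coupling defined for all times.

In Section 4, we find local models for the planar domains by folding them along
segments. Such foldings are familiar from the construction of isospectral
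domains \cite{BCDS}. The two particles never choose a side at the same time,
and this makes the coupling Markovian.

In Section 5, we find local models in a space of symmetric matrices. The second
particle is a rotated copy of the first, and the rotation is exchanged for
another before the first particle can reach its axis.

In Section 6, we show that a rigid coupling is always given by an isometry, and
we complete the proof of the main theorem.

Section 7 is an appendix on the topology of the domains used in Section 5.

\section{Definitions and main results}
\subsection{Reflected Brownian motions and couplings}
Let $D\subset\RR^d$ be bounded, open and connected. For $x\in\ov D$, let
$\cN_D(x)$ be the set of vectors $v$ for which there is $C\ge0$ with
\begin{equation}\label{normal}
\langle v,y-x\rangle\ge -C|y-x|^2\qquad\hbox{for all } y\in D .
\end{equation}
This is the convex cone of inward normals at $x$. It only depends on $D$ near
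$x$, and it is $\{0\}$ when $x\in D$.

We call $D$ \emph{regular} if its boundary is Lipschitz, if
$\cN_D(x)\neq\{0\}$ for all $x\in\partial D$, and if a single constant $C$
works in \eqref{normal} for all unit normals. These are the interior cone and
exterior sphere conditions used in \cite{S,BBK1}. Domains with $C^2$ boundary
are regular. So are Lipschitz planar domains bounded by finitely many segments
and circular arcs which meet at interior angles $\pi/2$.

Let $B$ be a continuous path with $B_0=0$. A continuous path $X$ in $\ov D$
\emph{solves the Skorokhod problem for $B$} if
\begin{equation}\label{sko}
X_t=X_0+B_t+\int_0^t v_s\,d\ell_s ,
\end{equation}
where $\ell$ is continuous and nondecreasing, $v$ is bounded and measurable,
and $v_s\in\cN_D(X_s)$. When $B$ is an $(\cF_t)$-Brownian motion and $X_0$ is
$\cF_0$-measurable, $X$ is called an $(\cF_t)$-\emph{reflected Brownian motion}
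(RBM). Let $m$ be the normalized Lebesgue measure on $D$. We use three standard
facts about regular domains.
\begin{itemize}
\item[(R1)] Given $X_0$ and $B$, \eqref{sko} has exactly one solution on any
time interval. It is a continuous function of $(X_0,B)$ for locally uniform
convergence \cite{LS}, \cite[Theorem 4.1]{S}. In particular an $(\cF_t)$-RBM is
strong Markov with respect to $(\cF_t)$.
\item[(R2)] The semigroup $(P_t)$ of the RBM is generated by one half of the
Neumann Laplacian. It has a symmetric density $p_t(x,y)$ with respect to $m$,
continuous on $(0,\infty)\times\ov D\times\ov D$ \cite{BH,FT}. Hence the
spectrum is discrete, the eigenfunctions are continuous on $\ov D$, and
$p_t\to1$ uniformly as $t\to\infty$. In particular an RBM almost surely visits
every nonempty relatively open subset of $\ov D$.
\item[(R3)] For $d\ge3$, a compact subset of $\ov D$ with finite
$(d-2)$-dimensional Hausdorff measure has zero capacity
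\cite[Section 4.7.2]{EG}. By (R2) and \cite[Theorems 4.1.2 and 4.2.1]{FOT}, it
is then \emph{polar}: an RBM almost surely does not visit it at any positive
time.
\end{itemize}

\begin{definition}
A coupling in $D$ is a pair $(X,Y)$ of RBMs in $D$, defined on one probability
space, with arbitrary initial laws. It is called
\begin{itemize}
\item co-adapted if $X$ and $Y$ are RBMs with respect to the same filtration;
\item shy if $\PP(\inf_{t\ge0}|X_t-Y_t|>0)>0$;
\item rigid if there is a Borel map $f:\ov D\to\ov D$ such that $Y_t=f(X_t)$
almost surely, for each $t$.
\end{itemize}
\end{definition}
We do not assume that a rigid coupling is co-adapted, nor that $f$ is
continuous or injective.

\subsection{The counterexamples}
The first two domains are planar (Figure \ref{fig}). The domain $D_1$ is the
rectangle $(-1,1)\times(0,1)$ minus the two closed discs of radius $1/4$
centred at $(\pm\frac12,\frac12)$. The domain $D_2$ is the L-shaped region
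$$\big((-2,2)\times(-1,1)\big)\setminus\big([0,2]\times[-1,0]\big)$$
minus the closed discs of radius $1/4$ centred at the points
$(\pm1,\pm\frac12)$ and $(2i,j)$, $i,j\in\{-1,0,1\}$.

\begin{figure}[!htb]
\centering
\begin{tikzpicture}[scale=1.5]
\fill[gray!35] (-1,0) rectangle (1,1);
\fill[white] (-.5,.5) circle (.25);
\fill[white] (.5,.5) circle (.25);
\draw[dashed] (0,0)--(0,1);
\begin{scope}[xshift=4cm,yshift=.5cm]
\fill[gray!35] (-2,0) rectangle (2,1);
\fill[gray!35] (-2,-1) rectangle (0,0);
\foreach \a/\b in {1/.5,-1/.5,-1/-.5,0/0,0/1,0/-1,2/0,2/1,-2/0,-2/1,-2/-1}
  \fill[white] (\a,\b) circle (.25);
\draw[dashed] (0,.25)--(0,.75);
\draw[dashed] (-1.75,0)--(-.25,0);
\end{scope}
\end{tikzpicture}
\caption{$D_1$ and $D_2$. The dashed segments are the gates of Section 4.}
\label{fig}
\end{figure}

Let now $d\ge5$. Let $V$ be the five-dimensional space of real symmetric
$3\times3$ matrices with trace zero, with scalar product $\tr(AA')$. We
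identify $\RR^d$ with $V\times\RR^{d-5}$ and write its points as $(A,w)$. On
the unit sphere $\Sph$ of $\RR^d$, put $\chi(A,w)=-\tr A^3$. Define
\begin{equation}\label{omega}
\Omega_d=\Big\{r\theta\;:\;r>0,\ \theta\in\Sph,\
(r-2)^2+\chi(\theta)<\tfrac14\Big\}.
\end{equation}

\begin{theorem}\label{main}
{\bf\em(i)} In each of $D_1$ and $D_2$ there is a co-adapted coupling $(X,Y)$,
which is a strong Markov process, such that almost surely $|X_t-Y_t|\ge1/2$ for
all $t\ge0$. Neither domain carries a rigid shy coupling. The only isometry
preserving $D_2$ is the identity.

{\bf\em(ii)} Let $d\ge5$. The bounded domain $\Omega_d$ has real analytic
boundary and is $(d-5)$-connected, and every continuous map of $\ov\Omega_d$
into itself has a fixed point. There are $\varepsilon>0$ and a co-adapted
coupling in $\Omega_d$ such that almost surely $|X_t-Y_t|\ge\varepsilon$ for
all $t\ge0$. There is no rigid shy coupling in $\Omega_d$.
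\end{theorem}

\begin{corollary}\label{cor}
For every $d\ge2$, there is a regular domain in $\RR^d$ which carries a
co-adapted shy coupling and no rigid shy coupling.
\end{corollary}

\begin{remark}\em
We will see that the reduced integral homology of $\Omega_d$ consists of a
single group $\ZZ/2\ZZ$, in degree $d-4$. So the conjecture of \cite{BBK1}
becomes false if ``contractible'' is weakened to ``$k$-connected with the
rational homology of a point'', however large $k$ is. We do not settle that
conjecture. Nor do we know a counterexample to rigidity with smooth boundary
when $d\le4$.
\end{remark}

The statements on rigid couplings rest on the following

\begin{proposition}\label{rigid}
Let $(X,Y)$ be a rigid coupling in a regular domain $D$. There is an isometry
$g$ of $\RR^d$ with $g(D)=D$ such that almost surely $Y_t=g(X_t)$ for all $t$.
If $g$ has a fixed point in $\ov D$, the coupling is not shy.
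\end{proposition}

\subsection{Local models}
A \emph{fold} along a hyperplane $H$ is a map $\pi$ which is the identity on
one of the closed half-spaces bounded by $H$, and the reflection in $H$ on the
other one.

Let $\hat D$ and $D$ be regular domains and let $O$ be a subset of the closure
of $\hat D$. A map $\phi$ is \emph{admissible on $O$} in each of the following
two cases.
\begin{itemize}
\item[(a)] $\phi$ is an isometry of $\RR^d$, and $\phi(\hat D)$ coincides with
$D$ near each point of $\phi(O)$.
\item[(b)] $\phi=\gamma\circ\pi$, where $\gamma$ is an isometry and $\pi$ is a
fold along $H$. The domain $\hat D$ is symmetric about $H$, with $C^2$ boundary
near $H\cap O$. If $\hat D^+$ is the part of $\hat D\setminus H$ fixed by
$\pi$, then $\gamma(\hat D^+)$ coincides with $D$ near each point of $\phi(O)$.
\end{itemize}

\begin{definition}
Let $K\subset\ov D\times\ov D$, $z\in K$ and $\rho>0$. A local model for $K$ at
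$z$, of size $\rho$, consists of a regular domain $\hat D$, a point $\hat z$ of
its closure and two maps $\phi,\psi$, with the following properties. If $O$ is
the set of points of the closure of $\hat D$ at distance at most $\rho$ from
$\hat z$, then $\phi$ and $\psi$ are admissible on $O$, and
$$(\phi(\hat z),\psi(\hat z))=z,\qquad (\phi(\xi),\psi(\xi))\in K\quad
\hbox{for all }\xi\in O .$$
\end{definition}

The domains $\hat D$ play the part of the star graphs of \cite{HR}.

\begin{theorem}\label{glue}
Let $D$ be regular, let $N\subset\ov D$ be compact and polar (possibly empty),
and let $K$ be a Borel subset of $(\ov D\setminus N)\times\ov D$. Suppose that
each $z\in K$ has a local model, of size $\rho(z)$, and that
\begin{itemize}
\item the domains $\hat D$ and the folds are taken from a finite list;
\item the model and its size are Borel functions of $z$;
\item for each $\delta>0$, $\rho$ is bounded away from zero on
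$\{(x,y)\in K:\dist(x,N)\ge\delta\}$.
\end{itemize}
Then for each $z\in K$ there is a co-adapted coupling, started at $z$, such
that almost surely $(X_t,Y_t)\in K$ for all $t\ge0$.
\end{theorem}

\section{Construction of a coupling out of local models}
We first check that admissible maps carry RBMs to RBMs.

\begin{lemma}\label{image}
Let $\phi$ be admissible on $O$. Let $Z$ be an RBM in $\hat D$, driven by $W$,
which stays in $O$ up to a stopping time $\tau$. Then on $[0,\tau]$, $\phi(Z)$
solves the Skorokhod problem in $D$ for $\int J\,dW$, where $J$ is a
predictable process of orthogonal matrices.
\end{lemma}
\prf Isometries carry normal cones to normal cones, and these cones are local.
This settles case (a). It also reduces case (b) to showing that $\pi(Z)$ solves
the Skorokhod problem in $\hat D^+$, with
$\pi(\xi)=(|\xi_1|,\xi_2,\dots,\xi_d)$.

Write $dZ=dW+v\,d\ell$ and put $J={\rm diag}(\sgn Z^1,1,\dots,1)$, with
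$\sgn0=-1$. Let $L$ be the local time of $Z^1$ at $0$ and $e_1$ the first basis
vector. Tanaka's formula gives
$$d\pi(Z)=J\,dW+Jv\,d\ell+e_1\,dL .$$
When $Z\notin H$, symmetry gives $Jv\in\cN_{\hat D^+}(\pi(Z))$. When $Z\in H$,
the vector $v$ is parallel to $H$, because the boundary is $C^2$ and symmetric
there. Hence $Jv=v\in\cN_{\hat D}(Z)\subset\cN_{\hat D^+}(Z)$. Finally, $dL$ is
carried by the times at which $Z\in H$, and at those times
$e_1\in\cN_{\hat D^+}(Z)$. Since the cones are convex, the last two terms add
up to $v'\,d(\ell+L)$, with $v'$ bounded and $v'\in\cN_{\hat D^+}(\pi(Z))$.
\qed

\begin{lemma}\label{osc}
Let $\hat D$ be regular and $\rho>0$. There is $\eta>0$ with the following
property. If $Z$ solves the Skorokhod problem in $\hat D$ for $B$ on $[0,t]$,
and if $\sup_{s\le t}|B_s|\le\eta$, then $|Z_t-Z_0|<\rho$.
\end{lemma}
\prf The problem \eqref{sko} is invariant under linear time changes, so we may
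take $t=1$. If no $\eta$ works, there are solutions $Z^n$ with
$|Z^n_1-Z^n_0|\ge\rho$ whose driving paths tend uniformly to $0$. Along a
subsequence $Z^n_0$ converges. By (R1), $Z^n$ then converges uniformly to a
constant path, a contradiction. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{glue}.}
Let $W$ be a $d$-dimensional Brownian motion and $(\cF_t)$ its usual
filtration. Put $\tau_0=0$ and $z_0=z$. Suppose that we have a stopping time
$\tau_k$ and, on $\{\tau_k<\infty\}$, an $\cF_{\tau_k}$-measurable point
$z_k\in K$. Let $(\hat D,\hat z,\phi,\psi)$ be the local model at $z_k$. Let
$(Z^k_t)_{t\ge\tau_k}$ be the RBM in $\hat D$ started at $\hat z$ and driven by
the increments of $W$ after $\tau_k$. Define
$$\tau_{k+1}=\inf\{t\ge\tau_k:|Z^k_t-\hat z|=\rho(z_k)\},$$
and
$$(X_t,Y_t)=(\phi(Z^k_t),\psi(Z^k_t))\qquad\hbox{for }
\tau_k\le t\le\tau_{k+1}.$$
If $\tau_{k+1}<\infty$, put $z_{k+1}=(X_{\tau_{k+1}},Y_{\tau_{k+1}})$. If
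$\tau_{k+1}=\infty$, all later times $\tau_j$ are taken infinite.

This defines a continuous adapted process with values in $K$ on
$[0,\tau_\infty)$, where $\tau_\infty=\lim\tau_k$. By Lemma \ref{image}, $X$
and $Y$ solve the Skorokhod problem in $D$ on this interval, for
$$B=\int J\,dW\qquad\hbox{and}\qquad B'=\int J'\,dW ,$$
where $J$ and $J'$ are predictable and orthogonal. We set $J=J'=I$ from
$\tau_\infty$ on. By L\'evy's theorem, $B$ and $B'$ are $(\cF_t)$-Brownian
motions. It remains to prove that $\tau_\infty=\infty$ almost surely.

Let $\tilde X$ be the RBM driven by $B$ and started at $X_0$. By uniqueness,
$X=\tilde X$ on $[0,\tau_\infty)$. Since $X_0\notin N$ and $N$ is polar,
$\tilde X$ never visits $N$. So, on $\{\tau_\infty<\infty\}$, the compact set
$\tilde X([0,\tau_\infty])$ is at positive distance from $N$, and
$\inf_k\rho(z_k)>0$. By Lemma \ref{osc}, the oscillations of $W$ on the
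intervals $[\tau_k,\tau_{k+1}]$ are then bounded away from zero. This
contradicts the continuity of $W$ at $\tau_\infty$. \qed

\section{Construction of local models out of folds}
In this section $D$ is $D_1$ or $D_2$. Put $\alpha=1$ in the first case and
$\alpha=2$ in the second, and define
$$S=D\cap(0,\infty)^2,\qquad \iota(\xi)=(\alpha,1)-\xi,\qquad
F(x)=(|x_1|,|x_2|).$$
Thus $S$ is the rectangle $(0,\alpha)\times(0,1)$ minus a central disc and,
for $D_2$, minus four corner discs. The half-turn $\iota$ preserves $S$, and
$F$ maps $\ov D$ onto $\ov S$. The set $\ov D$ is the union of two or three
\emph{copies} $\sigma\ov S$, where $\sigma$ is a diagonal matrix with entries
$\pm1$.

For $D_1$, we call \emph{mirrors} the two vertical sides of $S$. For $D_2$, the
mirrors are the four segments contained in $\partial S$. In both cases the
mirrors are disjoint closed segments, they are permuted by $\iota$, and they
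meet the rest of $\partial S$ at right angles.

Let $\sigma\ov S$ be a copy and $M$ a mirror. We call $\sigma M$ a \emph{gate}
if it is shared by two copies. Gates lie on the coordinate axes, and distinct
copies meet only along gates. If $\sigma M$ is not a gate, it is contained in
$\partial D$.

We will keep the pair in the compact set
\begin{equation}\label{Kplane}
K=\{(x,y)\in\ov D\times\ov D:F(y)=\iota F(x)\}.
\end{equation}
The map $F$ is $1$-Lipschitz, and $\ov S$ is at distance $1/4$ from the centre
of $\iota$. Therefore
\begin{equation}\label{half}
|x-y|\ge|F(x)-\iota F(x)|\ge1/2\qquad\hbox{for all }(x,y)\in K .
\end{equation}

\subsection{The local models}
\begin{lemma}\label{planemodels}
The set \eqref{Kplane} satisfies the assumptions of Theorem \ref{glue}, with
$N=\emptyset$.
\end{lemma}
\prf Fix $\rho>0$ smaller than half the distance between any two mirrors. Let
$z=(x,y)\in K$ and $\hat z=F(x)$. At most one mirror is within distance $\rho$
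of $\hat z$. So we can choose a mirror $M$ such that all the others are at
distance more than $\rho$ from $\hat z$.

Let $s$ be the reflection in the line containing $M$, and let $\pi$ be the fold
along this line which fixes $S$. Let $\hat D$ be the interior of
$\ov S\cup s\ov S$. This domain is regular and symmetric. Near each end of $M$,
its boundary is a segment or a circular arc, hence is smooth. The set $O$ of
points of $\ov S\cup s\ov S$ within distance $\rho$ of $\hat z$ meets no other
mirror, and no image under $s$ of another mirror.

Choose copies $\sigma\ov S\ni x$ and $\sigma'\ov S\ni y$. Then
$x=\sigma\hat z$ and $y=\sigma'\iota\hat z$. For
$\gamma\in\{\sigma,\sigma'\iota\}$, define
$$\gamma^M=\begin{cases}\gamma&\hbox{if $\gamma M$ is a gate,}\\
\gamma\circ\pi&\hbox{otherwise.}\end{cases}$$
In the first case, $\gamma$ maps the closure of $\hat D$ onto the union of the
two copies adjacent to the gate, and $\gamma^M$ is admissible on $O$, of type
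(a). In the second case, $\gamma S$ coincides with $D$ near each point of
$\gamma\pi(O)$, and $\gamma^M$ is admissible of type (b).

In both cases
$$F\circ\gamma^M=F\circ\gamma\circ\pi .$$
Indeed, when $\gamma M$ is a gate, $\gamma s\gamma^{-1}$ is the reflection in a
coordinate axis, and this reflection leaves $F$ unchanged. So the maps
$\phi=\sigma^M$ and $\psi=(\sigma'\iota)^M$ satisfy $F\phi=\pi$ and
$F\psi=\iota\pi$ on $O$. Hence $(\phi,\psi)$ maps $O$ into $K$, and it maps
$\hat z$ to $z$.

There are finitely many possible triples $(M,\sigma,\sigma')$. Taking the first
suitable one, in some fixed order, makes the model a Borel function of $z$.
\qed

\subsection{The Markov property}
Theorem \ref{glue} now gives a co-adapted coupling living in $K$. It can be
pictured as follows. The folded path $F(X)$ moves in $\ov S$ and determines
$F(Y)$. To recover $X$ and $Y$, one must also say which side each particle
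takes when it leaves a gate. The next lemma shows that these choices never
occur together. It is the counterpart of \cite[Lemma 6.1]{HR}.

\begin{lemma}\label{graph}
If $(x,y)\in K$, then $x$ and $y$ do not both lie on gates. Each point of $K$
has a neighbourhood in $K$ on which one of the two coordinates is a function of
the other, of the form $\sigma\iota F$.
\end{lemma}
\prf If $x$ is on a gate, $F(x)$ is on a mirror contained in an axis. Then
$F(y)=\iota F(x)$ is on the opposite mirror. As mirrors are disjoint, $F(y)$ is
on no mirror contained in an axis, so $y$ is not on a gate.

By symmetry, we may now suppose that $y$ is not on a gate. Then all the points
of $\ov D$ near $y$ lie in a single copy $\sigma\ov S$. For $(x',y')\in K$ near
$(x,y)$, we get $y'=\sigma F(y')=\sigma\iota F(x')$. \qed

\begin{proposition}\label{markov}
For each $z\in K$, all co-adapted couplings which start at $z$ and stay in $K$
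have the same law $\PP_z$. The family $(\PP_z)_{z\in K}$ is strong Markov.
\end{proposition}
\prf Cover $K$ by finitely many neighbourhoods as in Lemma \ref{graph}. Choose
$\delta>0$ such that the intersection of $K$ with any closed ball of radius
$\delta$ centred in $K$ lies in one of them. Let $(X,Y)$ be a coupling in $K$,
co-adapted for a filtration $(\cF_t)$. Put $T_0=0$, and let $T_{k+1}$ be the
first time after $T_k$ at which the pair is at distance $\delta$ from its
position $z_k$ at time $T_k$. By continuity, $T_k\to\infty$.

On $[T_k,T_{k+1}]$ we have $Y=h(X)$ or $X=h(Y)$. The alternative and the
continuous map $h$ can be chosen as Borel functions of $z_k$. Suppose for
instance that $Y=h(X)$. Then $T_{k+1}$ is the first time after $T_k$ at which
$(X,h(X))$ is at distance $\delta$ from $z_k$. Given $\cF_{T_k}$, the process
$X_{T_k+\cdot}$ is an RBM started at $X_{T_k}$. So the conditional law, given
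$\cF_{T_k}$, of the piece of $(X,Y)$ between $T_k$ and $T_{k+1}$ is a fixed
Borel function of $z_k$.

By induction, the conditional law of $(X,Y)$ given $\cF_0$ is a fixed Borel
function $\PP_{z_0}$ of its starting point. If $T$ is a finite stopping time,
this applies to the coupling $(X_{T+t},Y_{T+t})_{t\ge0}$ and the filtration
$(\cF_{T+t})$. This is the strong Markov property. \qed

\section{Construction of local models out of rotations}
In this section $D=\Omega_d$, with $d\ge5$. For $A\in V$, let
$\lambda_1\ge\lambda_2\ge\lambda_3$ be its eigenvalues. The following lemma is
proved in Section 7.

\begin{lemma}\label{topo}
The set $\Omega_d$ is a bounded domain with real analytic boundary. Its closure
contains no point $(A,0)$ with $\lambda_1=\lambda_2$. It is $(d-5)$-connected,
and the only nonzero reduced integral homology group of $\ov\Omega_d$ is
$\ZZ/2\ZZ$, in degree $d-4$.
\end{lemma}

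For $g\in SO(3)$, the map
$$\Gamma_g(A,w)=(gAg^{T},-w)$$
is an isometry of $\RR^d$. It preserves $\chi$, hence $D$. Put
$$N=\{(A,w)\in\ov D:\lambda_1=\lambda_2\}.$$
A matrix of $V$ with $\lambda_1=\lambda_2$ has the form $t(I-3nn^{T})$, with
$t\ge0$ and $n$ a unit vector of $\RR^3$. So the compact set $N$ lies in the
image, under a smooth map, of a compact subset of
$[0,\infty)\times S^2\times\RR^{d-5}$, which has dimension $d-2$. By (R3), $N$
is polar. (It is empty when $d=5$.)

For $x=(A,w)\in\ov D\setminus N$, let $u$ be a unit eigenvector of $A$ for
$\lambda_1$. It is unique up to sign, and
$$q(x,g)=\langle u,gu\rangle$$
is continuous on $(\ov D\setminus N)\times SO(3)$. We will keep the pair in the
$\sigma$-compact set
\begin{equation}\label{Krot}
K=\big\{(x,\Gamma_gx)\;:\;x\in\ov D\setminus N,\ g\in SO(3),\
\tr g\ge-\tfrac13,\ q(x,g)\le\tfrac13\big\}.
\end{equation}
It is not empty: for any $x\notin N$, take for $g$ a quarter-turn about an axis
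orthogonal to $u$.

\subsection{The distance between the particles}
\begin{lemma}\label{far}
There is $\varepsilon>0$ such that $|x-y|\ge\varepsilon$ for all $(x,y)\in K$.
\end{lemma}
\prf Let $x=(A,w)$ and $g$ be as in \eqref{Krot}, and write $q=q(x,g)$. If $g$
has angle $\vartheta$ and unit axis $n$, then $\tr g=1+2\cos\vartheta$ and
$$q=\cos\vartheta+(1-\cos\vartheta)\langle u,n\rangle^2
\ge\cos\vartheta\ge-\tfrac23 .$$
Hence $q^2\le4/9$. The matrix $A'=gAg^T$ has the same eigenvalues as $A$, with
top eigenvector $gu$. So
$\langle u,A'u\rangle\le q^2\lambda_1+(1-q^2)\lambda_2$, and
$$|A-A'|\ge\langle u,(A-A')u\rangle\ge\tfrac59(\lambda_1-\lambda_2).$$
It follows that
$$|x-\Gamma_gx|^2\ge\big(\tfrac59\big)^2(\lambda_1-\lambda_2)^2+4|w|^2 .$$
The right-hand side is continuous on $\ov D$ and, by Lemma \ref{topo}, does not
vanish there. \qed

\subsection{Changing the rotation}
As long as $g$ is kept fixed, the constraint on $\tr g$ remains true. Only the
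constraint on $q$ is at risk. The next lemma moves us away from that risk
without moving either particle.

\begin{lemma}\label{switch}
Every point of $K$ can be written $(x,\Gamma_gx)$ with $\tr g\ge-\frac13$ and
$q(x,g)\le0$.
\end{lemma}
\prf Let $x=(A,w)$ and $g$ be as in \eqref{Krot}. We may suppose that
$0<q(x,g)\le\frac13$. Complete $u$ into an orthonormal basis $(u,u_2,u_3)$ of
eigenvectors of $A$. For $i=2,3$, let $h_i=2u_iu_i^T-I$ be the half-turn about
$u_i$. It commutes with $A$ and it maps $u$ to $-u$. Therefore
$$\Gamma_{gh_i}x=\Gamma_gx\qquad\hbox{and}\qquad q(x,gh_i)=-q(x,g)<0 .$$
Moreover $h_2+h_3=-2uu^T$, so that
$$\tr(gh_2)+\tr(gh_3)=-2q(x,g)\ge-\tfrac23 .$$
Hence one of $gh_2$ and $gh_3$ has trace at least $-\frac13$. \qed

\begin{lemma}\label{rotmodels}
The sets $K$ and $N$ of this section satisfy the assumptions of Theorem
\ref{glue}.
\end{lemma}
\prf For $j\ge0$, let $C_j=\{x\in\ov D:\dist(x,N)\ge2^{-j}\}$. The function $q$
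is uniformly continuous on $C_{j+1}\times SO(3)$. So there is
$\rho_j\in(0,2^{-j-1})$ such that
$$|q(x',g)-q(x,g)|\le\tfrac13$$
whenever $x\in C_j$, $x'\in\ov D$, $|x'-x|\le\rho_j$ and $g\in SO(3)$.

Let $z=(x,y)\in K$. Put $\rho(z)=\rho_j$, where $j$ is the least integer with
$x\in C_j$. The rotations $g$ such that $y=\Gamma_gx$, $\tr g\ge-\frac13$ and
$q(x,g)\le0$ form a compact set, which is not empty by Lemma \ref{switch}.
These conditions define a closed subset of $K\times SO(3)$. So the
lexicographically smallest such $g$ is a Borel function of $z$.

Take $\hat D=D$, $\hat z=x$, $\phi={\rm id}$ and $\psi=\Gamma_g$. Both maps are
admissible of type (a). If $x'\in\ov D$ and $|x'-x|\le\rho(z)$, then
$x'\notin N$ and $q(x',g)\le\frac13$, so $(x',\Gamma_gx')\in K$. We thus have a
local model at $z$, of size $\rho(z)$. \qed

\section{Rigid couplings : Proof of Proposition \ref{rigid}}
The argument is spectral, in the spirit of \cite{A} and \cite{BBG}. Let
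$Y_t=f(X_t)$ be a rigid coupling in a regular domain $D$, and write
$Uu=u\circ f$.

\begin{lemma}\label{unitary}
The map $f$ preserves $m$, and $U$ is a unitary operator of $L^2(m)$ which
preserves each eigenspace of the Neumann Laplacian.
\end{lemma}
\prf Let $u,v$ be bounded Borel functions and $s,t>0$. We compute
$\EE[u(Y_s)v(Y_{s+t})]$ with the Markov property of $Y$, and then with that of
$X$. This gives
$$\EE[(u\,P_tv)(Y_s)]=\EE[(Uu\;P_tUv)(X_s)].$$
Let $s\to\infty$. By (R2),
\begin{equation}\label{inter}
\langle u,P_tv\rangle=\langle Uu,P_tUv\rangle\qquad\hbox{in }L^2(m).
\end{equation}
Taking $v=1$ shows that $f$ preserves $m$. So $U$ is an isometry of $L^2(m)$.

Let $\varphi$ satisfy $P_t\varphi=e^{-\mu t}\varphi$ for all $t$. By
\eqref{inter}, used with $t$ and with $2t$,
$$\|P_tU\varphi-e^{-\mu t}U\varphi\|^2
=\langle\varphi,P_{2t}\varphi\rangle
-2e^{-\mu t}\langle\varphi,P_t\varphi\rangle+e^{-2\mu t}\|\varphi\|^2=0 .$$
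So $U$ maps each eigenspace into itself. Since $U$ is injective and the
eigenspaces are finite dimensional, it maps each of them onto itself. \qed

\medskip
\noindent\textbf{Proof of Proposition \ref{rigid}.}
Let $(\varphi_k)$ be an orthonormal basis of continuous eigenfunctions, and let
$\psi_k$ be the continuous version of $U\varphi_k$. By Lemma \ref{unitary},
$(\psi_k)$ is another such basis.

Any such basis separates the points of $\ov D$. Indeed, if all its elements
agree at $x$ and $y$, then $p_t(x,\cdot)=p_t(y,\cdot)$, and letting $t\to0$
gives $x=y$. So $\Phi=(\varphi_k)_k$ and $\Psi=(\psi_k)_k$ are homeomorphisms
of $\ov D$ onto compact subsets of $\RR^\NN$.

We have $\Psi=\Phi\circ f$ almost everywhere, hence on a dense set. Therefore
$\Psi(\ov D)\subset\Phi(\ov D)$. The map $g=\Phi^{-1}\circ\Psi$ is thus a
continuous injection of $\ov D$ into itself, equal to $f$ almost everywhere.
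Its image is compact and has full measure, so $g$ is a homeomorphism of
$\ov D$. Since $D$ is the interior of $\ov D$, invariance of domain gives
$g(D)=D$.

By Lemma \ref{unitary}, $U$ commutes with the Neumann Laplacian. So for
$u\in C_c^\infty(D)$,
$$\Delta(u\circ g)=(\Delta u)\circ g$$
in the sense of distributions on $D$. Let $p\in D$. Take $u(\xi)$ equal to
$\xi_i$, and then to $\xi_i\xi_j$, near $g(p)$. We find that near $p$ the
components $g_i$ are harmonic and satisfy
$\nabla g_i\cdot\nabla g_j=\delta_{ij}$. Consequently
$$0=\Delta|\nabla g_i|^2=2|\nabla^2g_i|^2 .$$
As $D$ is connected, $g$ is the restriction of an isometry of $\RR^d$.

For $t>0$, $X_t$ has a density, so $Y_t=g(X_t)$ almost surely. By continuity,
this holds almost surely for all $t\ge0$. If $g(p)=p$ for some $p\in\ov D$,
then $|X_t-Y_t|\le2|X_t-p|$. By (R2), $\inf_t|X_t-p|=0$ almost surely, so the
coupling is not shy. \qed

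\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
(i) The coupling is given by Theorem \ref{glue} and Lemma \ref{planemodels}.
The bound on the distance is \eqref{half}, and the strong Markov property is
Proposition \ref{markov}.

An isometry preserving $D_1$ fixes its centre of mass $(0,\frac12)$, which lies
in $D_1$. An isometry preserving $D_2$ permutes the three bounded components of
its complement. These are discs centred at $(1,\frac12)$, $(-1,\frac12)$ and
$(-1,-\frac12)$. The triangle formed by these points has sides $1$, $2$ and
$\sqrt5$, so the isometry fixes all three points and is the identity. In both
cases, Proposition \ref{rigid} excludes rigid shy couplings.

(ii) The coupling is given by Theorem \ref{glue} and Lemma \ref{rotmodels}, and
the bound on the distance is Lemma \ref{far}. By Lemma \ref{topo},
$\ov\Omega_d$ is a compact manifold with boundary which has the rational
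homology of a point. So each of its continuous self-maps has Lefschetz number
$1$, and has a fixed point \cite[Theorem 2C.3]{H}. Again Proposition
\ref{rigid} excludes rigid shy couplings. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.}
Take the regular domain $D_1\times(0,1)^{d-2}$. Its normal cones are the
products of those of the two factors. So we get a co-adapted shy coupling by
appending the same independent RBM in the cube to both particles of Theorem
\ref{main} (i). The domain contains its centre of mass, which is fixed by every
isometry preserving it. Proposition \ref{rigid} applies. \qed

\section{Appendix: The topology of $\Omega_d$}
We prove Lemma \ref{topo}. The first step is to find the critical values of
$\chi$ on $\Sph$. At a critical point $(A,w)$, there is $\mu\in\RR$ with
$$3A^2-|A|^2I=\mu A\qquad\hbox{and}\qquad 0=\mu w .$$
Taking the scalar product with $(A,w)$ gives $\mu=3\tr A^3$. If the critical
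value is not zero, then $\mu\neq0$ and $w=0$. Since $A$ satisfies a quadratic
equation, it has a double eigenvalue. Hence $A=\pm(I-3nn^T)/\sqrt6$ for a unit
vector $n$, and the critical value is $\pm1/\sqrt6$. It follows that
$|\chi|\le1/\sqrt6$, and that $\chi$ attains its maximum $1/\sqrt6$ exactly on
$$\Sigma=\big\{\big((I-3nn^T)/\sqrt6,\,0\big):|n|=1\big\}.$$
This is the Veronese surface, a smoothly embedded copy of the real projective
plane.

The function $r\theta\mapsto(r-2)^2+\chi(\theta)$ is analytic away from the
origin. Since $\frac14+\frac1{\sqrt6}<1$, it can be at most $\frac14$ only for
$1<r<3$. At its critical points, $r=2$ and $\theta$ is critical for $\chi$, so
$\frac14$ is a regular value. Hence $\ov\Omega_d$ is the compact manifold
$$\big\{r\theta:(r-2)^2+\chi(\theta)\le\tfrac14\big\},$$
with real analytic boundary and with interior $\Omega_d$. A nonzero point
$(A,0)$ with $\lambda_1=\lambda_2$ has the form $r\theta$ with
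$\theta\in\Sigma$. As $1/\sqrt6>1/4$, it is not in $\ov\Omega_d$. The origin is
not in $\ov\Omega_d$ either.

Moving $r$ to $2$ retracts $\ov\Omega_d$ by deformation onto a copy of
$\{\chi\le\frac14\}\subset\Sph$. The function $\chi$ has no critical value in
$[\frac14,\frac1{\sqrt6})$. So the flow of $-\nabla\chi/|\nabla\chi|^2$, run
from $\theta$ for the time $(\chi(\theta)-\frac14)^+$, retracts
$\Sph\setminus\Sigma$ by deformation onto $\{\chi\le\frac14\}$. Thus
$\ov\Omega_d$, and with it its interior $\Omega_d$, has the homotopy type of
$\Sph\setminus\Sigma$. Alexander duality \cite[Corollary 3.45]{H} gives
$$\tilde H_i(\Sph\setminus\Sigma;\ZZ)\cong\tilde H^{d-2-i}(\Sigma;\ZZ)=
\begin{cases}\ZZ/2\ZZ&\hbox{if } i=d-4,\\ 0&\hbox{otherwise.}\end{cases}$$
In particular $\Omega_d$ is connected. For $d\ge6$, $\Sigma$ has codimension
$d-3\ge3$ in $\Sph$, so $\Sph\setminus\Sigma$ is simply connected by
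transversality. By the Hurewicz theorem, it is $(d-5)$-connected. \qed

\end{document}
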